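# When is the Drinfeld double the category of sheaves on the inertia stack?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinich identified the Drinfeld double of the category of sheaves on an orbifold with the category of sheaves on its inertia orbifold, and conjectured the same for Deligne–Mumford stacks. Ben-Zvi, Francis and Nadler proved a derived version for perfect stacks. We give necessary and sufficient conditions for these formulas. For a quasi-separated algebraic stack, the derived formula holds if and only if the stabilizers are affine. For a noetherian stack, Hinich's abelian formula holds if and only if the inertia is affine and the diagonal is quasi-affine. We compute the abelian double of every stack with quasi-affine diagonal, and find that it need not be a Grothendieck category. We also extend Hinich's original theorem to all étale groupoids.

## 1. Introduction

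The Drinfeld double, or center, $\mathcal Z(\mathcal C)$ of a symmetric monoidal category $\mathcal C$ consists of pairs $(A,\tau)$. Here $\tau_N$ is an automorphism of $A\otimes N$, natural in $N$, with
$$\tau_{\mathbf 1}=\mathrm{id},\qquad \tau_{N\otimes N'}=\tau^{13}_{N'}\circ\tau^{12}_N. \tag{1}$$

Let $\pi:IX\to X$ be the inertia of a stack $X$, and $e:X\to IX$ its unit section. Every sheaf $\pi^*N$ has a tautological automorphism $\zeta_N$. Suppose that all the maps $\pi_*\mathcal F\otimes N\to\pi_*(\mathcal F\otimes\pi^*N)$ are isomorphisms, as happens when $\pi$ is affine. We then say that Hinich's functor
$$\Theta(\mathcal F)=\bigl(\pi_*\mathcal F,\ \pi_*(1\otimes\zeta)\bigr)$$
is *defined*. A functor to the center *lifts $\pi_*$* if its composite with the forgetful functor is isomorphic to $\pi_*$.

Throughout, algebraic stacks have quasi-compact and quasi-separated (qcqs) diagonal. They need not be quasi-compact. We write $\mathrm{QCoh}$ for the abelian category of quasi-coherent sheaves and $\mathrm{QC}$ for the stable $\infty$-category.

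### Previous results

Hinich [H] proved that $\Theta$ is an equivalence for $\mathcal O$-modules on complex and $C^\infty$ orbifolds, and for quotients of affine schemes by finite groups. He conjectured the same for quasi-coherent and coherent sheaves on Deligne–Mumford stacks.

Ben-Zvi, Francis and Nadler [BFN, Theorem 1.7] proved $\mathcal Z(\mathrm{QC}(X))\simeq \mathrm{QC}(\mathcal LX)$, where $\mathcal LX$ is the derived loop space, together with an $E_n$ analogue. They assume that $X$ is *perfect*: its diagonal is affine and $\mathrm{QC}(X)=\mathrm{Ind\,Perf}(X)$.

Their proof rests on global Künneth and duality theorems. These have since been extended to:

- eventually coconnective stacks of finite type with affine stabilizers in characteristic zero, by Drinfeld and Gaitsgory [DG];
- quasi-compact stacks with quasi-affine diagonal and compact, truncated structure sheaf, by Stefanich [S1];
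- noetherian stacks with affine stabilizers and separated diagonal, provided that the reduced identity component of each stabilizer in positive characteristic is a torus, by Stefanich [S2].

I regard the resulting center formulas as known. There is an obstruction to continuing along this route: for a noetherian stack with quasi-affine diagonal, $\mathrm{QC}(X)$ is dualizable only under the torus condition [S2].

In the abelian setting, the tensor product theorem of [S1] implies Hinich's formula for quasi-compact stacks with affine diagonal. I regard that case as known too. It includes quasi-compact separated Deligne–Mumford stacks.

### New results

**Theorem A.** Let $X$ be a derived algebraic stack over a commutative ring $k$, and let $\pi:\mathcal LX=X\times_{X\times_kX}X\to X$ be the projection. The following are equivalent.

1. $X$ has affine stabilizers.
2. There is an equivalence $\mathrm{QC}(\mathcal LX)\simeq\mathcal Z(\mathrm{QC}(X))$ lifting $\pi_*$, where the center is taken $k$-linearly.
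3. $\pi_*$ is conservative.

When they hold, the $E_n$-center of $\mathrm{QC}(X)$ is equivalent to $\mathrm{QC}(X^{S^n})$ for all $n\ge1$.

There is no hypothesis of quasi-compactness, noetherianity, separatedness of the diagonal, or characteristic. The theorem applies, for example, to $B\mathrm{GL}_2$ over $\mathbb F_p$, where $\mathrm{QC}$ is not dualizable, and to $\mathrm{Bun}_G$ in every characteristic.

For abelian categories the answer is different. If $X$ has quasi-affine diagonal, then $IX$ is open in $\operatorname{Spec}_XH$, where $H=\pi_*\mathcal O_{IX}$. Call a quasi-coherent $H$-module $A$ *firm* if $A\otimes_HJ\to A$ is an isomorphism on every smooth affine chart. Here $J$ is a finitely generated ideal cutting out the complement of $IX$ on that chart. By Lemma 3.1, the choice of $J$ does not matter.

**Theorem B.** If $X$ is an algebraic stack with quasi-affine diagonal, then $\mathcal Z(\mathrm{QCoh}\,X)$ is equivalent to the category of firm $H$-modules. The equivalence preserves underlying sheaves.

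**Theorem C.** Let $X$ be an algebraic stack.

1. If $\pi$ is affine and the diagonal is quasi-affine, then $\Theta$ is an equivalence.
2. Suppose the diagonal is quasi-affine or quasi-finite; the latter includes all Deligne–Mumford stacks. There is an equivalence $\mathrm{QCoh}(IX)\simeq\mathcal Z(\mathrm{QCoh}\,X)$ lifting $\pi_*$ if and only if $\pi$ is affine.
3. Suppose $X$ is noetherian. Then $\Theta$ is defined and is an equivalence if and only if $\pi$ is affine and the diagonal is quasi-affine.
4. Suppose $X$ is noetherian. There is an equivalence $\mathrm{Coh}(IX)\simeq\mathcal Z(\mathrm{Coh}\,X)$ lifting $\pi_*$ if and only if $\pi$ is finite.
5. There is a smooth Deligne–Mumford surface of finite type over $\mathbb C$, with quasi-affine diagonal, for which $\mathcal Z(\mathrm{QCoh}\,X)$ is not a Grothendieck abelian category. In particular it is not $\mathrm{QCoh}$ of any algebraic stack.

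Parts 2 and 4 determine exactly which Deligne–Mumford stacks satisfy the formulas Hinich conjectured.

In Hinich's original setting, properness of the groupoid can be dropped altogether. One replaces $\pi_*$ by a direct image with finite supports, $\pi_!$, defined in Section 5.

**Theorem D.** Let $G_1\rightrightarrows G_0$ be an étale groupoid of commutatively ringed spaces, with $G_0$ Hausdorff. For the categories of all equivariant $\mathcal O$-modules, $\pi_!$ lifts to an equivalence $\mathrm{Sh}(IG)\simeq\mathcal Z(\mathrm{Sh}(G))$.

For orbifolds this is Hinich's theorem. It also covers arbitrary actions of discrete groups on manifolds, étale holonomy groupoids of foliations, and singular analytic spaces.

**Sources of ideas.** Lemma 2.1 says that certain morphisms are "0-affine". This property is studied for diagonals of stacks with affine stabilizers in [S2], and for schemes in [JS]. I prove the form I need and claim no novelty for that lemma. The use of the algebra $u_*\mathcal O$ in Section 3 comes from work on Tannaka duality [BC, HR]. Firm modules are due to Quillen [Q]. Section 5 carries out Hinich's computation with idempotents on stalks.

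## 2. The derived center

The idea is to use Künneth formulas only after base change to an affine scheme, where they need no global hypothesis.

Call a morphism of derived stacks *good* if it is representable by qcqs derived algebraic spaces and its fibres over fields are affine. Affineness of a derived algebraic space depends only on its classical truncation. Good morphisms are stable under base change. The diagonal of a good morphism is good, since it is qcqs and is a monomorphism on truncations.

For every qcqs representable $f$, the functor $f_*$ preserves colimits and satisfies base change and the projection formula ([SAG, §3.4.2], [BFN, §3.2]).

**Lemma 2.1.** If $f:Y\to W$ is good, then $f_*$ is conservative and $\mathrm{QC}(Y)\simeq\mathrm{Mod}_{f_*\mathcal O}(\mathrm{QC}(W))$. Moreover, for every $W'\to W$,
$$\mathrm{QC}(Y)\otimes_{\mathrm{QC}(W)}\mathrm{QC}(W')\simeq\mathrm{QC}(Y\times_WW').$$

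*Proof.* By base change, it suffices to prove conservativity when $W=\operatorname{Spec}B$. Let $0\ne\mathcal F\in\mathrm{QC}(Y)$.

For $a\in\pi_0B$, let $B_{a,0}$ be the derived quotient of $B$ by $a$, and let $B_{a,1}=B[a^{-1}]$. A nonzero object stays nonzero after tensoring with at least one of these, because $a$ acts invertibly if its cone vanishes. By compactness of $\{0,1\}^{\pi_0B}$, there is a function $\epsilon:\pi_0B\to\{0,1\}$ such that
$$\mathcal F\otimes_BB_\Sigma\neq0\quad\text{for every finite }\Sigma\subset\pi_0B,\qquad\text{where } B_\Sigma=\bigotimes_{a\in\Sigma}B_{a,\epsilon(a)}.$$

The ring $\kappa=\operatorname{colim}_\Sigma\pi_0B_\Sigma$ is a nonzero localization of a quotient of $\pi_0B$. Each element of $\pi_0B$ becomes zero or a unit in it, so $\kappa$ is a field.

The truncation of $Y_\kappa$ is therefore affine. It is the limit of the truncations of the $Y_{B_\Sigma}$. If a cofiltered limit of qcqs algebraic spaces with affine transition maps is affine, then some term is affine [SP, *Limits of Algebraic Spaces*]. So some $Y_{B_\Sigma}$ is affine, and
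$$\Gamma(Y,\mathcal F)\otimes_BB_\Sigma=\Gamma(Y_{B_\Sigma},\mathcal F\otimes_BB_\Sigma)\ne0.$$

This proves conservativity. Barr–Beck and the projection formula give the second assertion. The third follows from base change and the equivalence $\mathrm{Mod}_A(\mathcal C)\otimes_{\mathcal C}\mathcal M\simeq\mathrm{Mod}_A(\mathcal M)$ of [HA, 4.8.4.6]. ∎

### Proof of Theorem A

**(1) ⇒ (2), and the $E_n$ statement.** Put $\mathcal C=\mathrm{QC}(X)$. Let $\mathcal H_n=S^n\otimes\mathcal C$, formed in presentably symmetric monoidal $k$-linear $\infty$-categories. Thus $\mathcal H_0=\mathcal C\otimes_k\mathcal C$ and $\mathcal H_{n+1}=\mathcal C\otimes_{\mathcal H_n}\mathcal C$. The base point of $S^n$ makes $\mathcal H_n$ a $\mathcal C$-algebra. Writing $\mathrm{Fun}$ for colimit-preserving linear functors, the $E_n$-center is [BFN, §5.3]
$$\mathcal Z_{E_n}(\mathcal C)=\mathrm{Fun}_{\mathcal H_{n-1}}(\mathcal C,\mathcal C)\simeq\mathrm{Fun}_{\mathcal C}(\mathcal H_n,\mathcal C).$$
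The forgetful functor is evaluation at the unit. The case $n=1$ is the Drinfeld center.

Let $\delta_n:X\to X^{S^n}$ be the inclusion of constant maps. The diagonal $\delta_0$ is good, since each nonempty fibre becomes a stabilizer after a field extension. As $\delta_{n+1}$ is the diagonal of $\delta_n$, every $\delta_n$ is good. For $n\ge1$, the evaluation map $\mathrm{ev}:X^{S^n}\to X$ is a base change of $\delta_{n-1}$, so it is good too.

Pullback along evaluation maps defines a symmetric monoidal functor $\phi_n:\mathcal H_n\to\mathrm{QC}(X^{S^n})$. Fix an affine $T\to X$ and put $Y_n=X^{S^n}\times_XT$. We claim that the induced functor
$$\mathcal H_n\otimes_{\mathcal C}\mathrm{QC}(T)\longrightarrow\mathrm{QC}(Y_n) \tag{2}$$
is an equivalence.

For $n=0$ it is $\mathcal C\otimes_k\mathrm{QC}(T)\to\mathrm{QC}(X\times_kT)$. This is an equivalence by Lemma 2.1 for $T\to\operatorname{Spec}k$. Given the claim for $n$, the functor for $n+1$ is
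$$\mathrm{QC}(T)\otimes_{\mathrm{QC}(Y_n)}\mathrm{QC}(T)\to\mathrm{QC}(T\times_{Y_n}T).$$
This is an equivalence by Lemma 2.1, because $T\to Y_n$ is a base change of $\delta_n$.

Now let $n\ge1$. By (2) and Lemma 2.1 for $\mathrm{ev}$, the functor $\phi_n\otimes_{\mathcal C}\mathrm{QC}(T)$ is an equivalence. Hence $\phi_n$ induces an equivalence on $\mathrm{Fun}_{\mathcal C}(-,\mathrm{QC}(T))$. Writing $X$ as a colimit of affines gives $\mathcal C=\lim_T\mathrm{QC}(T)$ as a $\mathcal C$-module. So $\phi_n$ also induces an equivalence on $\mathrm{Fun}_{\mathcal C}(-,\mathcal C)$. Therefore
$$\mathcal Z_{E_n}(\mathcal C)\simeq\mathrm{Fun}_{\mathcal C}\bigl(\mathrm{Mod}_{\mathrm{ev}_*\mathcal O}(\mathcal C),\mathcal C\bigr)\simeq\mathrm{Mod}_{\mathrm{ev}_*\mathcal O}(\mathcal C)\simeq\mathrm{QC}(X^{S^n}).$$
The middle equivalence is evaluation at the unit [HA, 4.8.4.1]. Thus the forgetful functor corresponds to $\mathrm{ev}_*$.

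**(2) ⇒ (3).** The forgetful functor of the center is conservative.

**(3) ⇒ (1).** Suppose that $x:T=\operatorname{Spec}K\to X$ has a non-affine stabilizer $G$, with $K$ algebraically closed.

The kernel $G'$ of $G\to\operatorname{Spec}\mathcal O(G)$ is smooth, connected, commutative and non-affine. Chevalley's theorem gives a surjection $q:G'\to A$ onto a nonzero abelian variety, with smooth connected affine kernel $N$. (See [Br, Theorems 1 and 2] for both facts.)

Irreducible representations of $N$ are characters. So $q_*\mathcal O$ is a filtered union of iterated extensions of line bundles $M_\chi$ associated with characters of $N$. These bundles are translation invariant, so they lie in $\operatorname{Pic}^0(A)(K)$.

After enlarging $K$, let $L$ be the line bundle given by a geometric generic point of the original $\operatorname{Pic}^0(A)$. Each $L\otimes M_\chi$ is a nontrivial element of $\operatorname{Pic}^0$, so all its cohomology vanishes [M, §8]. Consequently $R\Gamma(G',q^*L)=0$.

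The truncation of $Y=\mathcal LX\times_XT$ is $G$. Let $\mathcal F_0$ be the direct image of $q^*L$ on $Y$, and let $\mathcal F$ be the direct image of $\mathcal F_0$ on $\mathcal LX$. Then $\pi_*\mathcal F=x_*R\Gamma(G',q^*L)=0$.

On the other hand, base change gives $\delta_1^*\mathcal F=x_*V$, where $V$ is the fibre of $\mathcal F_0$ at the unit. Since $\pi_0V=K$, this has $x_*\mathcal O_T\neq0$ as a summand. So $\mathcal F\ne0$, and $\pi_*$ is not conservative. ∎

## 3. The abelian center

From now on all stacks and functors are underived.

### Firm modules

Let $D$ be a commutative ring, $J$ a finitely generated ideal, and $V=\operatorname{Spec}D\setminus V(J)$. A *$V$-isomorphism* is a map of $D$-modules that is invertible over $V$. Equivalently, each element of its kernel and cokernel is killed by a power of $J$. Call $M$ *firm* if $M\otimes_D-$ inverts all $V$-isomorphisms.

**Lemma 3.1.** Suppose $\lambda:L\to D$ is a $V$-isomorphism with image in $J$, and $M\otimes\lambda$ is bijective. Then $M$ is firm. In particular, $M$ is firm if and only if $M\otimes J\to M$ is bijective.

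*Proof.* We have $M=JM$, so $M\otimes Q=0$ for every $J$-power torsion module $Q$. Thus $M\otimes-$ takes $V$-isomorphisms to surjections, and surjective $V$-isomorphisms to bijections. Applying this to $L\to J$ shows that $M\otimes J\to M$ is bijective.

It remains to treat an inclusion $N\subset N'$ with $J$-power torsion quotient. Filtering $N'$ by the submodules $\{z:J^nz\subset N\}$ reduces us to the case $JN'\subset N$. Tensor the maps $J\otimes N'\to N\to N'$ with $M$. The first becomes surjective and the composite becomes bijective. So the second becomes bijective. ∎

For $M$ firm and $\mathcal F\in\mathrm{QCoh}(V)$, put $F_M(\mathcal F)=M\otimes_D\Gamma(V,\mathcal F)$. Then $F_M(L|_V)=M\otimes_DL$ for every $D$-module $L$.

The category $\mathrm{QCoh}(V)$ is the reflective localization of $\mathrm{Mod}(D)$ at the $V$-isomorphisms. By the Eilenberg–Watts theorem, $M\mapsto F_M$ therefore identifies firm modules with colimit-preserving functors $\mathrm{QCoh}(V)\to\mathrm{Ab}$. The inverse is $F\mapsto F(\mathcal O_V)$. In particular, *restriction of scalars identifies firm $\mathcal O(V)$-modules with firm $D$-modules*.

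Firmness is preserved by extension of scalars $D\to D'$. Indeed, a map of $D'$-modules that is invertible over the preimage of $V$ is a $V$-isomorphism.

### Computation on a chart

Let $u:U=\operatorname{Spec}R\to X$ be smooth. Put
$$P=U\times_XU,\qquad G=IX\times_XU=P\times_{U\times U}U,\qquad \mathcal A=u_*\mathcal O_U,\qquad\Gamma=u^*\mathcal A.$$
Let $s,t:P\to U$ be the projections. Let $\rho_N:s^*u^*N\to t^*u^*N$ be the tautological isomorphism, which restricts to $\zeta_N$ on $G$. Let $\varepsilon:\Gamma\to R$ be the counit.

Flat base change identifies $\Gamma$ with $\mathcal O(P)$, by $\gamma\mapsto(t^*\varepsilon)\rho_{\mathcal A}(s^*\gamma)$. Hence
$$(1\otimes\varepsilon)\,\zeta_{\mathcal A}(1\otimes\gamma)=\gamma|_G. \tag{3}$$
The $R$-module structure on $\Gamma$ is through $s$. A global section $b\in R$ of $\mathcal A$ pulls back to $t^*b$. So far $X$ is arbitrary.

Let $\mathcal Z(u)$ be the category of $R$-modules $M$ equipped with $R$-linear automorphisms $\tau_N$ of $M\otimes_Ru^*N$, natural in $N\in\mathrm{QCoh}(X)$ and satisfying (1).

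Now suppose $X$ has quasi-affine diagonal, so that $G$ is a quasi-affine scheme. A firm $\mathcal O(G)$-module $M$ gives an object of $\mathcal Z(u)$, by
$$\tau^M_N=F_M(\zeta_N)\quad\text{on}\quad F_M(\mathcal O_G\otimes_Ru^*N)=M\otimes_Ru^*N.$$
Condition (1) follows from $\zeta_{N\otimes N'}=\zeta_N\otimes\zeta_{N'}$ and the natural identification $F_M(\mathcal F\otimes_RL)=F_M(\mathcal F)\otimes_RL$.

**Proposition 3.2.** Every $(M,\tau)\in\mathcal Z(u)$ has a unique firm $\mathcal O(G)$-module structure that extends its $R$-module structure and satisfies $\tau=\tau^M$. The morphisms of $\mathcal Z(u)$ are exactly the $\mathcal O(G)$-linear maps.

*Proof.* Since $u$ is quasi-affine, $j:U\to\bar U=\operatorname{Spec}_X\mathcal A$ is a quasi-compact open immersion. The projection $p:\operatorname{Spec}\Gamma\to\bar U$ satisfies $p^{-1}(U)=P$ and $p|_P=t$.

We regard $\mathcal A$-modules $\mathcal N$ as sheaves on $\bar U$. Then $u^*\mathcal N=p^*\mathcal N$ and $j^*\mathcal N=u^*\mathcal N\otimes_{\Gamma,\varepsilon}R$. Let $\varepsilon_{\mathcal N}:u^*\mathcal N\to j^*\mathcal N$ be the quotient map.

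*Step 1: an action of $\Gamma$.* Define
$$\mu_{\mathcal N}=(1\otimes\varepsilon_{\mathcal N})\tau_{\mathcal N}:M\otimes_Ru^*\mathcal N\to M\otimes_Rj^*\mathcal N,\qquad m\gamma=\mu_{\mathcal A}(m\otimes\gamma).$$
Condition (1) and naturality for $\mathcal A\otimes\mathcal N\to\mathcal N$ give
$$\mu_{\mathcal N}(m\otimes\gamma n)=\mu_{\mathcal N}(m\gamma\otimes n). \tag{4}$$
Naturality for maps out of $\mathcal O_X$ shows that
$$\tau_N(m\otimes u^*n)=m\otimes u^*n\quad\text{for every global section $n$ of $N$.} \tag{5}$$
By (4) and (5), $M$ is a $\Gamma$-module on which both $s^*b$ and $t^*b$ act as $b$, for $b\in R$. So $M$ is a module over the quotient $D=\Gamma\otimes_{R\otimes R}R$ of $\Gamma$. Note that $G=P\cap\operatorname{Spec}D$.

*Step 2: a comparison isomorphism.* By (4), $\mu$ induces a natural map
$$\bar\mu_{\mathcal N}:M\otimes_\Gamma p^*\mathcal N\to M\otimes_Rj^*\mathcal N.$$
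For $\mathcal N=\mathcal A\otimes N$, both sides are $M\otimes_Ru^*N$, and naturality for $N\to\mathcal A\otimes N$ gives $\bar\mu_{\mathcal N}=\tau_N$. Every $\mathcal A$-module is a cokernel of a map between modules of this form, and both sides are right exact. So $\bar\mu$ is always an isomorphism.

*Step 3: firmness.* Let $J\subset\Gamma$ be a finitely generated ideal cutting out the complement of $P$. Put
$$\mathcal J=\ker\bigl(\mathcal O_{\bar U}\to p_*(\Gamma/J)\bigr).$$
Then $\mathcal J|_U=\mathcal O_U$, so $p^*\mathcal J\to\Gamma$ is a $P$-isomorphism. Its image lies in $J$ by adjunction. By Step 2 it becomes bijective after tensoring with $M$.

Lemma 3.1 shows that $M$ is firm over $\Gamma$ with respect to $P$. Hence it is firm over $D$ with respect to $G$, and so it is a firm $\mathcal O(G)$-module. For each $\Gamma$-module $Q$ we have $M\otimes_\Gamma Q=F_M(Q|_G)$.

*Step 4: $\tau=\tau^M$.* Fix $N$ and put $L=u^*N$. The $\mathcal A$-modules $\mathcal A\otimes N$ and $\mathcal A\otimes_RL$ both restrict to $L$ on $U$. This gives maps
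$$\mathcal A\otimes N\xrightarrow{\ \alpha\ }j_*L\xleftarrow{\ \beta\ }\mathcal A\otimes_RL$$
that restrict to the identity on $U$. Over $P$, the composite $(p^*\beta)^{-1}p^*\alpha$ is $\rho_N$.

We have $\bar\mu_{\mathcal A\otimes N}=\tau_N$ by Step 2. We also have $\bar\mu_{\mathcal A\otimes_RL}=\mathrm{id}$ by (5), since the sections $1\otimes l$ are global. Naturality of $\bar\mu$ now yields
$$\tau_N=(M\otimes p^*\beta)^{-1}(M\otimes p^*\alpha)=F_M(\rho_N|_G)=\tau^M_N.$$

*Step 5: uniqueness and morphisms.* Suppose $\tau=\tau^M$ for a given firm module $M$. By (3), the action of $\gamma$ in Step 1 is multiplication by $\gamma|_G$. So $\tau$ determines the $D$-module structure, and hence the $\mathcal O(G)$-module structure.

The formula in Step 1 also shows that maps commuting with $\tau$ are $D$-linear, hence $\mathcal O(G)$-linear. The converse is clear. ∎

### Proof of Theorem B

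On each chart $u$ we have $u^*H=\mathcal O(G)$. Given $(A,\tau)$, Proposition 3.2 makes $u^*A$ a firm $u^*H$-module.

Consider a morphism of charts $\operatorname{Spec}R'\to\operatorname{Spec}R$, and a firm $u^*H$-module $M$. Then $M'=M\otimes_RR'$ is firm over $u^*H\otimes_RR'$. There is a natural identification $F_{M'}(\mathcal F\otimes_RR')=F_M(\mathcal F)\otimes_RR'$, so $\tau^{M'}$ is the base change of $\tau^M$.

By the uniqueness in Proposition 3.2, the module structures on the various charts are compatible. They descend to a firm $H$-module structure on $A$. Conversely, a firm $H$-module gives compatible automorphisms $\tau_N$ on the charts, and these descend. The statement about morphisms is checked on charts. ∎

## 4. Proof of Theorem C

**Part 1.** If $\pi$ is affine, every $H$-module is firm, and $H$-modules are the same as quasi-coherent sheaves on $IX$. The functor of Theorem B is then $\Theta$. ∎

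The forgetful functor $\mathcal Z(\mathrm{QCoh}\,X)\to\mathrm{QCoh}(X)$ is faithful and creates colimits. So if some equivalence lifts $\pi_*$, then $\pi_*$ is faithful and exact. We use these two properties in turn.

**Lemma 4.1.** If $\pi_*$ is faithful, then $e$ is a closed immersion whose ideal $\mathcal I$ is generated by $\pi_*\mathcal I$. Consequently $X$ has separated diagonal and affine stabilizers.

*Proof.* Faithfulness means that $\pi^*\pi_*\mathcal F\to\mathcal F$ is always surjective. Let $K\subset IX$ be the schematic image of $e$, and let $\kappa:K\to X$ be the projection. Since $\mathcal O_K\subset e_*\mathcal O_X$, we have $\kappa_*\mathcal O_K=\mathcal O_X$. Every quasi-coherent ideal of $\mathcal O_K$ is generated by its direct image. So every closed substack of $K$ is the preimage of a closed substack of $X$.

Let $z\in|X|$, with reduced closure $Z$. The schematic image of $e|_Z$ is contained in $\kappa^{-1}Z$. It has the form $\kappa^{-1}Z'$, and necessarily $Z'\supset Z$. So it equals $\kappa^{-1}Z$.

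A generic point of a smooth chart of $Z$ gives a flat map $\operatorname{Spec}F\to Z$ representing $z$. Schematic images of quasi-compact morphisms commute with flat base change. Hence $K_F$ is the schematic image of the unit in the stabilizer group, which is $\operatorname{Spec}F$.

Thus $\kappa$ is of finite type and an isomorphism on all fibres, so it is a monomorphism. Since it has a section, it is an isomorphism. This proves the first assertion.

The diagonal of $X$ is separated because its own diagonal is $e$. In each stabilizer $G_x$, the unit is cut out by global functions. So $G_x\to\operatorname{Spec}\mathcal O(G_x)$ has trivial kernel, and $G_x$ is affine. ∎

**Lemma 4.2.** If the diagonal is quasi-affine and $\pi_*$ is exact, then $\pi$ is affine.

*Proof.* This is a standard base change argument. Exactness of direct image survives base change along an affine morphism, because affine direct images are exact and faithful. It also survives base change along a quasi-compact open immersion. Indeed, if $i$ is the induced open immersion upstairs, a surjection $\mathcal F\to\mathcal F'$ extends to the surjection of $i_*\mathcal F$ onto its image in $i_*\mathcal F'$.

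A chart $u$ is a composite of two such morphisms. So $\Gamma(G,-)$ is exact on the quasi-affine scheme $G=IX\times_XU$. Let $J\subset\mathcal O(G)$ be a finitely generated ideal cutting out the complement of $G$. Its generators give a surjection $\mathcal O_G^n\to\mathcal O_G$. Taking sections gives $J=\mathcal O(G)$, so $G$ is affine. ∎

We use Zariski's main theorem in the following form: a representable, separated, quasi-finite morphism is quasi-affine [LMB, A.2].

**Part 2.** If $\pi$ is affine, then $e$ is a closed immersion, so the diagonal is separated. If an equivalence lifts $\pi_*$, the diagonal is separated by Lemma 4.1. In either case a quasi-finite diagonal is quasi-affine. Now apply Part 1 in one direction and Lemma 4.2 in the other. ∎

**Part 3** follows from Parts 1 and 2 and the next proposition.

**Proposition 4.3.** If $X$ is noetherian and $\Theta$ is defined and fully faithful, then the diagonal of $X$ is quasi-affine.

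*Proof.* Lemma 4.1 applies. Choose a smooth surjection $u:U=\operatorname{Spec}R\to X$ and use the notation of Section 3. The morphism $j:U\to\bar U=\operatorname{Spec}_X\mathcal A$ is representable, separated and of finite type.

*Reduction.* It suffices to prove that $j$ is unramified at every closed point $\mathfrak m\in U$ lying over a closed point of $X$. Indeed, the unramified locus $U'$ then has open image containing all closed points, so it surjects onto $X$. By Zariski's main theorem, $U'\to X$ is quasi-affine. Thus $U'\times_XU'$ is a quasi-affine scheme, and the diagonal is quasi-affine by descent.

Suppose, then, that $j$ is ramified at such a point $\mathfrak m$. We construct a morphism in the center that does not come from $IX$.

*Step 1: the infinitesimal action.* Put $\omega=\mathcal I/\mathcal I^2$. The first neighbourhood of the unit in $IX$ is $X_1=\operatorname{Spec}_X(\mathcal O_X\oplus\omega)$. On it, $\zeta_N=1+d_N$ for a natural $\mathcal O_X$-linear map $d_N:N\to N\otimes\omega$. By (3), $(\varepsilon\otimes1)d_{\mathcal A}(\gamma)\in u^*\omega$ is the differential of $\gamma|_G$ along the unit.

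The base change of $j$ along $u$ is $P\to\operatorname{Spec}\Gamma$, and $\Gamma$ contains $s^*R$ and $t^*R$. Hence $\Omega_{P/\Gamma}$ is the quotient of $\Omega_{P/U\times U}$ by the differentials of elements of $\Gamma$. Restricting to the unit section gives
$$\Omega_{U/\bar U}=\operatorname{coker}\bigl((\varepsilon\otimes1)d_{\mathcal A}:\Gamma\to u^*\omega\bigr).$$
Let $E$ be the injective hull of $R/\mathfrak m$. Since $j$ is ramified at $\mathfrak m$, there is a nonzero map $\xi_0:u^*\omega\to E$ with $(\varepsilon\otimes\xi_0)d_{\mathcal A}=0$.

*Step 2: $\xi_0$ acts trivially on every sheaf.* Every $R$-linear map $\lambda:u^*N\to R$ has the form $\varepsilon\circ u^*\lambda'$ with $\lambda':N\to\mathcal A$. By naturality, $(\lambda\otimes\xi_0)u^*d_N=0$.

For $N$ coherent, injectivity of $E$ gives
$$u^*N\otimes E\cong\operatorname{Hom}(\operatorname{Hom}(u^*N,R),E).$$
Hence $(1\otimes\xi_0)u^*d_N=0$. This extends to all $N$, since quasi-coherent sheaves are unions of their coherent subsheaves [LMB, 15.4].

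*Step 3: a projection formula.* The residual gerbe at $u(\mathfrak m)$ is closed in $X$. It has affine diagonal because its stabilizer is affine. So $\operatorname{Spec}R/\mathfrak m\to X$ is affine. Nilpotent thickenings of affine schemes are affine, so every $\operatorname{Spec}R/\mathfrak m^n\to X$ is affine too.

Now $E$ is the union of its submodules killed by $\mathfrak m^n$, and $u_*$ commutes with filtered colimits. It follows that
$$N\otimes u_*E\cong u_*(u^*N\otimes E).$$
Let $\xi:\omega\to u_*E$ be the adjoint of $\xi_0$. Then $\xi\neq0$, whereas Step 2 gives $(1\otimes\xi)d_N=0$ for all $N$.

*Step 4: the contradiction.* The last identity says that $(0,\xi):\mathcal O_X\oplus\omega\to u_*E$ is a morphism
$$\Theta(\mathcal O_{X_1})\to\Theta(e_*u_*E).$$
Every morphism $\mathcal O_{X_1}\to e_*u_*E$ on $IX$ kills $\omega=\mathcal I\mathcal O_{X_1}$. So $\Theta$ is not full, a contradiction. ∎

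I do not know whether affine inertia by itself forces a quasi-affine diagonal. Part 3 does not depend on the answer.

**Part 4.** Suppose $\pi$ is finite. The diagonal is then separated and quasi-finite, so Part 1 applies. A sheaf $\mathcal F$ is coherent exactly when $\pi_*\mathcal F$ is. Since $\mathrm{QCoh}(X)=\mathrm{Ind\,Coh}(X)$, a family $\tau$ defined on coherent sheaves extends uniquely to quasi-coherent ones. So $\Theta$ restricts to the required equivalence.

Conversely, suppose such an equivalence exists. Then $H$ is coherent, and $\pi_*$ is faithful and exact on coherent sheaves. By passage to filtered colimits, it is faithful and exact on all quasi-coherent sheaves.

By Lemma 4.1, the unit of each stabilizer $G_x$ is the preimage of a closed subscheme of the finite scheme $\operatorname{Spec}x^*H$. So the unit is an isolated point, and $G_x$ is finite. The diagonal is thus separated and quasi-finite, hence quasi-affine. By Lemma 4.2, $\pi$ is affine. Since $H$ is coherent, $\pi$ is finite. ∎

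**Part 5.** Let $S=\operatorname{Spec}\mathbb C[x,y]$. Let $\mathbb G=S\sqcup(S\setminus0)$, an open subgroup of the constant group $(\mathbb Z/2)_S$, and put $X=B_S\mathbb G$. This is a smooth Deligne–Mumford surface with quasi-affine diagonal.

We have $IX=\mathbb G\times_SX$. Since $\mathcal O(S\setminus0)=\mathcal O(S)$, it follows that $H=\mathcal O_X\times\mathcal O_X$. By Theorem B, $\mathcal Z(\mathrm{QCoh}\,X)$ is the category of pairs $(A_0,A_1)$ of quasi-coherent sheaves such that $A_1\otimes(x,y)\to A_1$ is an isomorphism.

Consider the module
$$E=\mathbb C[x^{\pm1}]/\mathbb C[x]\ \otimes_{\mathbb C}\ \mathbb C[y^{\pm1}]/\mathbb C[y].$$
The Koszul complex gives $\operatorname{Tor}_i^{\mathbb C[x,y]}(E,\mathbb C)=0$ for $i=0,1$. Thus $E\otimes(x,y)\cong E$, and pulling back to $X$ gives a nonzero central object $\mathbf E=(0,E)$. It is supported at the origin, where the stabilizer is trivial. Yet its $\tau$ is $-1$ on the sign representation.

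Suppose the center were a Grothendieck category. The colimit of $\mathbf E\xrightarrow{x}\mathbf E\xrightarrow{x}\cdots$ is computed on underlying sheaves, so it is zero. The same holds for $y$. Exactness of filtered colimits then gives
$$\mathbf E=\bigcup_n\bigl(\ker x^n\cap\ker y^n\bigr),$$
with kernels taken in the center. Each term has the form $(0,A_1)$, where $A_1$ is killed by $x^n$ and $y^n$. But $A_1=(x,y)A_1=(x,y)^{2n}A_1=0$. So $\mathbf E=0$, a contradiction. ∎

## 5. Étale groupoids

Let $s,t:G_1\to G_0$ be as in Theorem D. The space $G_1$ need not be Hausdorff. An arrow $g:y\to x$ acts on stalks of equivariant sheaves by a map $N_y\to N_x$, $n\mapsto gn$.

Let $i:S\hookrightarrow G_1$ be the closed subspace where $s=t$, and put $\pi=t\circ i$. Give $S$ the quotient $\mathcal O_S$ of $\pi^{-1}\mathcal O$ whose stalks are
$$\mathcal O_{S,g}=\mathcal O_x/(f-gf:f\in\mathcal O_x),\qquad g\in\operatorname{Aut}(x).$$
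The groupoid acts on $S$ by conjugation, and $\mathrm{Sh}(IG)$ is the category of equivariant $\mathcal O_S$-modules.

Define $\pi_!=t_!i_*$, where $t_!$ is the left adjoint of $t^{-1}$ on abelian sheaves. Then
$$(\pi_!F)_x=\bigoplus_{g\in\operatorname{Aut}(x)}F_g.$$
Locally, a section of $\pi_!F$ is a finite sum of sections of $i_*F$ along local sections of $t$.

An orbifold is locally a quotient by a linear action of a finite group. In that case $(S,\mathcal O_S)$ is the disjoint union of the fixed submanifolds, by Hadamard's lemma, and $\pi_!=\pi_*$. So these definitions agree with Hinich's.

### Proof of Theorem D

Given $F\in\mathrm{Sh}(IG)$, conjugation makes $\pi_!F$ equivariant. Define
$$\tau_N(m\otimes n)=m\otimes gn\qquad(m\in F_g,\ n\in N_x).$$
This is well defined because $f$ and $gf$ act in the same way on $F_g$. The description of local sections shows that it is a map of sheaves. It is invertible, equivariant and natural, and it satisfies (1). This defines the functor. We construct its inverse.

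Let $P=t_!\mathcal O_{G_1}$. Its stalk $P_x$ is free on symbols $[g]$ with $t(g)=x$, and the action is $h[g]=[hg]$. For $V\subset G_0$ open, let $P_V\subset P$ be the equivariant submodule spanned by the arrows with source in $V$. A section $n\in N(V)$ defines a morphism $P_V\to N$, $[g]\mapsto gn_{s(g)}$.

Let $(A,\tau)$ be a central object. For $m\in A_x$, write
$$\tau_P(m\otimes[1_x])=\sum_{t(g)=x}p_g(m)\otimes[g].$$
The sum is finite and the maps $p_g$ are $\mathcal O_x$-linear.

Naturality for $P_V\subset P$ shows that $p_g=0$ unless $s(g)$ lies in every neighbourhood $V$ of $x$. So only arrows $g\in\operatorname{Aut}(x)$ occur. Naturality for $P_V\to N$ then gives
$$\tau_N(m\otimes n)=\sum_{g\in\operatorname{Aut}(x)}p_g(m)\otimes gn. \tag{6}$$

We obtain four identities.

- Taking $N=\mathcal O$ and $n=1$ gives $\sum_gp_g=1$.
- Taking $N=P\otimes P$ and $n=[1_x]\otimes[1_x]$, condition (1) gives $p_hp_g=\delta_{g,h}p_g$.
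- Taking $N=P$ and $n=f[1_x]$, linearity gives $(f-gf)p_g=0$.
- Equivariance of $\tau_P$ gives $hp_g=p_{hgh^{-1}}h$ for every arrow $h$ with source $x$.

The first two show that $A_x=\bigoplus_gp_gA_x$.

Let $\widetilde F\subset t^{-1}A$ be the equalizer of the two sheaf maps $t^{-1}A\to t^{-1}(A\otimes P)$ given at $g\in G_1$ by
$$m\mapsto\tau_P(m\otimes[1_{t(g)}]),\qquad m\mapsto m\otimes[g].$$
Its stalk is $p_gA_{t(g)}$ for $g\in S$ and zero otherwise. Hence $\widetilde F=i_*F$ for a sheaf $F$ on $S$. By the last two identities, $F$ is an equivariant $\mathcal O_S$-module.

The adjoint map $\pi_!F\to A$ is an isomorphism on stalks. It is equivariant, and by (6) it respects $\tau$. Morphisms of central objects commute with the $p_g$, so $F$ is functorial in $(A,\tau)$.

Finally, if $A=\pi_!F'$, then $p_g$ is the projection onto $F'_g$. The unit $i_*F'\to t^{-1}t_!i_*F'$ therefore identifies $F'$ with $F$. The two functors are mutually inverse. ∎
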